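\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sn}{\mathsf n}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\em #1.}}

\begin{document}

\title[Large solutions of the non-isothermal Ericksen-Leslie equations]{Large Solutions of the Non-Isothermal Ericksen-Leslie Equations: Thermo-Elastic Blow-Up and Global Existence in the Plane}
\author{Claude}
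\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 76A15, 35B44, 35K59}
\keywords{Ericksen-Leslie equations, temperature dependent elasticity, self-similar blow-up, general Leslie stress, global strong solutions}

\begin{abstract}
The thermodynamically consistent Ericksen-Leslie model of Hieber and Pr\"uss is studied away from equilibrium. It is shown that the dependence of the elastic coefficient $\lambda$ on the temperature $\theta$ can create singularities in every dimension $n\ge2$. Whenever $\theta\lambda$ has negative derivative at some temperature, there is a smooth, non-increasing rotational viscosity for which a smooth solution in a ball blows up in finite time. The fluid stays at rest, and $\theta$, $1/\theta$ and the gradient of the director stay {\em bounded}. If $\lambda$ is constant and $n=2$, in contrast, {\em every} strong solution is global and converges exponentially to an equilibrium. This holds in any smooth bounded domain, for general Leslie stress with temperature dependent viscosities having limits at infinity, and without Parodi's relation.
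\end{abstract}

\maketitle

\section{Introduction: The non-isothermal model and its large solutions}

The theory of Ericksen \cite{Eri62} and Leslie \cite{Les68} describes a nematic liquid crystal by the velocity $u$ of the fluid and a field $d$ of unit vectors, the director. Hieber and Pr\"uss \cite{HP17} included the temperature $\theta$ in a way which respects both laws of thermodynamics. They proved local well-posedness for general Leslie stress, and stability of the constant equilibria. Their result on large data is conditional: a solution is global if it stays bounded in a space which controls H\"older norms of $\theta$ and $\nabla d$, and if $1/\theta$ stays bounded. The question addressed here is whether such bounds hold.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary. For an incompressible fluid of density one with isotropic elasticity, the model of \cite{HP17} is
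\begin{equation}\label{EL}
\left\{\begin{aligned}
D_tu+\nabla\pi&=\dive(S_0-\lambda\nabla d\odot\nabla d),\quad \dive u=0&&\text{in }\Omega,\\
\gamma D_td&=\mu_VVd+\mu_DP_dDd-\sn&&\text{in }\Omega,\\
\theta D_t\eta-\dive(\alpha\nabla\theta)&=\cD&&\text{in }\Omega,\\
u=0,\quad\partial_\nu\theta&=0,\quad\partial_\nu d=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $d\in\R^n$, $|d|=1$, $D_t=\partial_t+u\cdot\nabla$, $P_d=I-d\otimes d$ and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The tensors $D$ and $V$ are the symmetric and skew parts of $\nabla u$, and $\sn=-P_d\dive(\lambda\nabla d)$. The free energy $\psi(\theta,\tau)$, with $\tau=|\nabla d|^2/2$, determines the entropy, the heat capacity and the elastic coefficient through
$$\eta=-\partial_\theta\psi,\qquad\kappa=-\theta\partial_\theta^2\psi,\qquad\lambda=\partial_\tau\psi .$$
The viscous stress, including the Leslie stress, and the dissipation are
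\begin{align*}
S_0&=2\mu_sD+\tfrac{\mu_D+\mu_V}{2\gamma}\sn\otimes d+\tfrac{\mu_D-\mu_V}{2\gamma}d\otimes\sn+\tfrac{\mu_P}{\gamma}(\sn\otimes d+d\otimes\sn)\\
&\quad+\tfrac{\gamma\mu_L+\mu_P^2}{2\gamma}(P_dDd\otimes d+d\otimes P_dDd)+\mu_0(Dd\cdot d)\,d\otimes d,\\
\cD&=2\mu_s|D|^2+\gamma^{-1}|\sn+\mu_PP_dDd|^2+\mu_L|P_dDd|^2+\mu_0(Dd\cdot d)^2 .
\end{align*}

Much is known in the {\em isothermal} case. In the plane, global solutions with finitely many singular times were constructed by Lin, Lin and Wang \cite{LLW10} and, for general Leslie stress, by Huang, Lin and Wang \cite{HLW14}. Weak solutions in three dimensions with director in a hemisphere are due to Lin and Wang \cite{LW16}. Blow-up was proved by Huang, Lin, Liu and Wang \cite{HLLW16} in three dimensions and by Lai, Lin, Wang, Wei and Zhou \cite{LLWWZ22} in two. In these examples $\nabla d$ becomes unbounded, as in the harmonic map flow, and it is essential that $d$ takes values in $\mathbb S^2$. For circle-valued directors in the plane, which is the case $n=2$ of \eqref{EL}, isothermal solutions are global; see \cite{GHLL15,Wu24}.

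For {\em non-isothermal} models with constant $\lambda$, weak solutions were obtained by Feireisl, Rocca and Schimperna \cite{FRS11} (see also \cite{FFRS12}) with a penalized director. Unit directors without Leslie stress were treated by Li and Xin \cite{LX13} on the two-dimensional torus, and by Du, Li and Wang \cite{DLW20} in three dimensions under a hemisphere condition. Temperature dependent elasticity is covered by \cite{HP17} and by De Anna and Liu \cite{DL19}, whose global results need small data.

We show that the temperature dependence of the elasticity changes the picture. It produces a singularity which involves no topology, no flow and no growth of $\nabla d$, already in the plane. The mechanism is the following. If $\lambda$ decreases with $\theta$, then a growing distortion of the director cools the material. If the rotational viscosity $\gamma$ also decreases with $\theta$, the cold region relaxes more slowly than its surroundings, and the distortion focuses on it. Both monotonicities are the usual ones for nematics. Conversely, if $\lambda$ is constant and $n=2$, we prove that no singularity forms, whatever the size of the data.

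Several ideas used below have a history. Adapting a coefficient to a singular profile goes back to the counterexamples for parabolic systems of Star\'a and John \cite{SJ95} and Mooney \cite{Moo17}. Here only one monotone function of the temperature is at our disposal. Truncating a self-similar solution at the cost of finitely many unstable modes is a familiar device, see e.g.\ \cite{CRS19}; our version resembles Kondrat'ev's theory of conical points \cite{Kon67}. In the proof of global existence, the weak Harnack inequality shows that the viscosities can oscillate on only boundedly many scales around each point. This use of supersolutions is modelled on Caffarelli \cite{Caf82}, and the remaining scales are treated by L.~Simon's scaling method \cite{Sim97}. Local boundary estimates fail for the Stokes system \cite{Kan05}, so the pressure needs a separate argument.

\section{Thermodynamical Structure}

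The standing condition of \cite{HP17} is

\medskip\noindent{\bf Assumption (P):}\quad $\mu_s,\ \alpha,\ \kappa,\ \gamma,\ \lambda,\ \lambda+2\tau\partial_\tau\lambda>0$ and $\mu_0,\mu_L\ge0$.

\medskip\noindent
Inserting the equation for $d$ gives $S_0:\nabla u-\sn\cdot D_td=\cD$. By this identity, the third line of \eqref{EL} is equivalent to the balance of internal energy used in \cite{HP17}. It may also be written as
\begin{equation}\label{heat}
\kappa D_t\theta-\dive(\alpha\nabla\theta)=\cD+\theta\,\partial_\theta\lambda\,D_t\tau .
\end{equation}
The last term has no sign. We record two reductions of \eqref{EL}.

\step{Radial solutions at rest}
Let $\Omega$ be a ball centered at $0$ and $\mu_V=\mu_D=\mu_P=0$. Take $u=0$ and $d=(\cos\varphi,\sin\varphi,0,\dots,0)$, with $\varphi$ and $\theta$ radial. Then $S_0=0$, and the divergence of the elastic stress is a radial field, hence a gradient. So \eqref{EL} reduces to
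\begin{equation}\label{radial}
\gamma\partial_t\varphi=\dive(\lambda\nabla\varphi),\qquad
\kappa\partial_t\theta-\dive(\alpha\nabla\theta)=\gamma(\partial_t\varphi)^2+\theta\,\partial_\theta\lambda\,\partial_t\tau .
\end{equation}
With $w=\nabla\varphi$ and $\Pi=\gamma^{-1}\dive(\lambda w)$ we have
$$\partial_tw=\nabla\Pi+\tfrac\lambda\gamma(\Delta w-\nabla\dive w),\qquad
\kappa\partial_t\theta=\dive(\alpha\nabla\theta)+\gamma\Pi^2+\theta\,\partial_\theta\lambda\,w\cdot\partial_tw .$$
For $v=(w,\theta)$ this is a system of the form
\begin{equation}\label{sys}
\mathcal F(v):=\partial_tv-a_{ij}(v)\partial_i\partial_jv-\mathcal Q(v)(\nabla v,\nabla v)=0,
\end{equation}
with $\mathcal Q(v)$ bilinear. At $w=0$ its principal part is $\operatorname{diag}(\frac\lambda\gamma\Delta,\frac\alpha\kappa\Delta)$. It is therefore strongly parabolic in a ball of states around $(0,\theta_*)$, whose radius depends on $\gamma$ only through bounds for $\gamma$ and $1/\gamma$.

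Call $v$ {\em equivariant} if $w$ is a radial vector field and $\theta$ a radial function. This symmetry is preserved by $\mathcal F$. A smooth equivariant solution of \eqref{sys} with $w=0$, $\partial_\nu\theta=0$ on $\partial\Omega$ yields a solution of \eqref{EL}: define $\varphi$ by $\nabla\varphi=w$ and $\partial_t\varphi(0,t)=\Pi(0,t)$.

\step{Planar solutions with constant elasticity}
Let $n=2$ and $\psi=\psi_0(\theta)+\lambda\tau$ with a constant $\lambda$. Rescaling time, we may take $\lambda=1$. We use

\medskip\noindent{\bf Assumption (L):} The coefficients $\mu_j,\gamma,\alpha,\kappa$ are $C^2$-functions of $\theta>0$ alone. As $\theta\to\infty$, all $\mu_j$ and $\gamma$ have finite limits, those of $\mu_s$ and $\gamma$ are positive, and $\alpha,\kappa$ stay between positive constants.

\medskip\noindent
Identify $\R^2$ with $\mathbb C$. By the Hodge decomposition, $d=d_*e^{i\varphi}$, where $\varphi$ is single-valued and $d_*$ is a harmonic map into the circle with $\partial_\nu d_*=0$. The map $d_*$ is fixed by the homotopy class of $d$ up to a rotation, so we take it independent of $t$. Let $w_*$ be its phase gradient and $w=w_*+\nabla\varphi$. Then $\sn=-(\Delta\varphi)\,id$, and \eqref{EL} becomes
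\begin{equation}\label{planar}
\begin{gathered}
\partial_tu+\nabla\pi=\dive(S_0-u\otimes u-w\otimes w),\qquad\partial_t\varphi=\Pi_0-u\cdot w,\\
\kappa D_t\theta-\dive(\alpha\nabla\theta)=\cD=S_0:\nabla u+\Pi_0\Delta\varphi ,
\end{gathered}
\end{equation}
with $\dive u=0$ and $u=0$, $\partial_\nu\theta=\partial_\nu\varphi=0$ on $\partial\Omega$. Here $(S_0,\Pi_0)=\cK(\theta,d)(\nabla u,\Delta\varphi)$ with a linear map $\cK(\theta,d)$.

The minimum principle gives $\theta\ge\theta_-:=\min\theta(0)$. In this range (P), (L) and the formula for $\cD$ provide $c_0>0$ with
\begin{equation}\label{coerc}
|\cK|\le1/c_0,\qquad\cK(X,y)\cdot(X,y)\ge c_0(|X^{\rm sym}|^2+y^2)\quad\text{if }\operatorname{tr}X=0 .
\end{equation}
Put $U=(u,\nabla\varphi)$ and $e=\int_{\theta_-}^\theta\kappa$. Then
\begin{equation}\label{energy}
\frac{d}{dt}\int_\Omega\frac{|U|^2}2=-\int_\Omega\cD,\qquad D_te-\dive\Big(\frac\alpha\kappa\nabla e\Big)=\cD\ge0 .
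\end{equation}
By Korn's inequality and the $H^2$-estimate for the Neumann problem, $\int_\Omega\cD\ge c\|U\|_{H^1}^2$. With Ladyzhenskaya's inequality we obtain, on the interval of existence $(0,t^+)$,
\begin{equation}\label{apriori}
\|U(t)\|_2^2+\int_t^{t^+}\big(\|U\|_{H^1}^2+\|U\|_4^4\big)\le C\exp(-ct),\qquad\|e(t)\|_1\le C .
\end{equation}

\section{Background: Parabolic Equations}

For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0)$. Averages are denoted by $\langle\cdot\rangle$. The first result is the $L_p$-theory of parabolic systems; see \cite[Chapter VII]{LSU68} and \cite{DHP03}.

\begin{proposition}\label{Lp}
Let $1<p<\infty$. Consider a strongly parabolic system $LZ=f$ of second order on $\R^n\times J$, with $J$ bounded. Let the coefficients be bounded, and the leading ones uniformly continuous. For $f\in L_p$ and an initial value in $W^{2-2/p}_p$ there is a unique solution in $W^{2,1}_p$, and it depends boundedly on the data. The same is true in a ball, with homogeneous Dirichlet or Neumann conditions for each component and zero initial value, if the principal part is diagonal at the boundary.
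\end{proposition}

Next consider, in two space dimensions, the scalar operator $\mathcal Pe=\partial_te-\dive(a\nabla e)+b\cdot\nabla e$ with measurable coefficients and $1/\Lambda\le a\le\Lambda$.

\begin{proposition}\label{scalar}
{\rm a)} Let $e\ge0$ and $\mathcal Pe\ge0$ in $Q_{2r}$, and let $|b|\le\Lambda/r$. For $0<\delta<1/2$,
$$\langle e\rangle_{B_r\times(-r^2,-\delta^2r^2)}\le C(\delta,\Lambda)\inf_{Q_{\delta r/2}}e .$$
{\rm b)} Let $\mathcal Pe=f$ in $Q_{2r_0}$. Suppose that $|b|\le\Lambda$, $\|e\|_1\le\Lambda$, and $\int_{Q_r(z)}|f|\le\Lambda r^{5/2}$ for all subcylinders. Then a H\"older norm of $e$ on $Q_{r_0}$ is bounded in terms of $\Lambda$ and $r_0$.
\end{proposition}

Part a) is the weak Harnack inequality \cite{Tru68}. For b), split $e=e_1+e_2$ on $Q_r(z)$, where $\mathcal Pe_2=0$ and $e_1$ vanishes on the parabolic boundary. Duality with the $L_\infty$-bound for the adjoint problem gives $\langle|e_1|\rangle\le Cr^{1/2}$. The De Giorgi-Nash-Moser estimate for $e_2$ and Campanato's iteration then give the claim.

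Finally, let $X_1\hookrightarrow X_0$ densely, $X_\gamma=(X_0,X_1)_{1-1/p,p}$, and $\EE_1(J)=H^1_p(J;X_0)\cap L_p(J;X_1)$. The following is contained in \cite[Chapter 5]{PS16}; see also \cite[Section 3]{HP17}.

\begin{proposition}\label{QL}
Let $\mathcal V\subset X_\gamma$ be open and $(A,F)\in C^1(\mathcal V;\mathcal L(X_1,X_0)\times X_0)$. Suppose that each $A(v)$ has maximal $L_p$-regularity. Then for $v_0\in\mathcal V$ the problem $\dot v+A(v)v=F(v)$, $v(0)=v_0$, has a unique maximal solution on some $[0,t^+)$, belonging to $\EE_1(0,T)$ for all $T<t^+$. It lies in $C((0,t^+);X_1)\cap C^1((0,t^+);X_0)$. If $t^+<\infty$, then $v(t)$ has no limit in $\mathcal V$ as $t\to t^+$.
\end{proposition}

\section{Main Results}

The first result concerns temperature dependent elasticity. The free energy and the conductivity are prescribed, and only their values near one state matter.

\begin{theorem}{\rm (Thermo-Elastic Blow-Up).}\label{thmB}
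Let $n\ge2$, let $\Omega$ be a ball centered at $0$, and let $\mu_V=\mu_D=\mu_P=0$. Suppose that $\psi$ and $\alpha$ are smooth near a point $(\theta_*,0)$ with $\theta_*>0$, and that at this point $\kappa,\lambda,\alpha>0$ and
\begin{equation}\label{cond}
\partial_\theta(\theta\lambda)<0 .
\end{equation}
Then for every small $\delta>0$ there are a smooth, positive, non-increasing function $\gamma(\theta)$, locally constant outside $[\theta_*-\delta,\theta_*+\delta]$, a time $T>0$, and a solution of \eqref{EL} which is smooth on $\overline\Omega\times[0,T)$, with the following properties.

{\bf a)} $u=0$, and $|\theta-\theta_*|+|\nabla d|\le\delta$ on $\Omega\times[0,T)$.

{\bf b)} There is a smooth, non-constant function $\vartheta$ with
$$\theta(x,t)=\vartheta\big(x/\sqrt{T-t}\big)+O(|x|^2+T-t).$$
In particular, no H\"older norm of $\theta(t)$ stays bounded as $t\to T$.

{\bf c)} Both $\|\nabla\theta(t)\|_\infty$ and $\|\nabla^2d(t)\|_\infty$ are comparable to $(T-t)^{-1/2}$ as $t\to T$.

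\noindent The functions $\gamma$ and $1/\gamma$ are bounded independently of $\delta$.
\end{theorem}

For the second result we use the setting of \cite{HP17} with $n=q=2$ and $p>4$. Thus $X_0=L_{2,\sigma}\times L_2\times H^1$, and $X_1$ consists of the elements of $(H^2\cap L_{2,\sigma})\times H^2\times H^3$ which satisfy the boundary conditions. The state manifold is
$$\mathcal{SM}=\{(u,\theta,d)\in X_\gamma:\ \theta>0\text{ and }|d|=1\text{ on }\overline\Omega\}.$$
We use the same symbols for the spaces of triples $(u,\theta,\varphi)$.

\begin{theorem}{\rm (Global Existence and Convergence).}\label{thmA}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. Let $\psi=\psi_0(\theta)+\lambda\tau$ with constant $\lambda$, and assume {\rm(P)} and {\rm(L)}. Then for every initial value in $\mathcal{SM}$, system \eqref{EL} has a unique solution which belongs to $\EE_1(0,T)$ for all $T<\infty$. It converges exponentially in $\mathcal{SM}$ to an equilibrium $(0,\theta_\infty,d_\infty)$. Here $\theta_\infty$ is constant, and $d_\infty$ is a harmonic map with $\partial_\nu d_\infty=0$, homotopic to $d(0)$.
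\end{theorem}

\begin{remarks}
a) Condition \eqref{cond} holds for the linear law $\lambda=\lambda_1(\theta_c-\theta)$ at every $\theta_*\in(\theta_c/2,\theta_c)$. It is also compatible with (P) on all of $(0,\infty)\times[0,\infty)$. Indeed, take $\psi=c(\theta-\theta\log\theta)+\tau+l(\theta)k(\tau)$ with $l,k$ smooth and compactly supported, $k(\tau)=\tau$ near $0$, $\|l\|_\infty$ small, $\theta_*l'(\theta_*)<-2$, and $c$ large. Hence the a priori bound in \cite[Theorem 4.3]{HP17} can fail, even for $n=2$. It cannot be replaced by bounds for $u,\theta,1/\theta,\nabla d$ in $L_\infty$, nor by any criterion of Serrin or Beale-Kato-Majda type for $u$ and $\nabla d$.

b) The function $\gamma$ of Theorem \ref{thmB} satisfies (L). So for $n=2$, the same viscosity gives only global solutions once $\lambda$ is constant. Assumption (L) also admits the Arrhenius law $c\exp(E/\theta)$. It imposes no smallness, and no relation between the Leslie coefficients.

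c) For constant $d$ one obtains the Navier-Stokes-Fourier system. The closest published regularity results known to us concern periodic flows with special constitutive laws. They are due to Bul\'\i\v cek, Kaplick\'y and M\'alek \cite{BKM11}, without convection, and to Bul\'\i\v cek, M\'alek and Shilkin \cite{BMS14}.

d) If $\Omega$ is simply connected, then $d_\infty$ is constant. Otherwise it need not be, as $d=x/|x|$ on an annulus shows. The description of the equilibria in \cite[Theorem 2.1]{HP17} has to be amended accordingly.

e) The viscosity $\gamma$ in Theorem \ref{thmB} is constructed, and it depends on $\delta$. We do not prove blow-up for a prescribed law such as that of Arrhenius, nor stability of the singularity. Non-constant $\lambda$ which violate \eqref{cond} everywhere are not covered by either theorem.
\end{remarks}

\section{Self-Similar Solutions and their Linearization}

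In this section the hypotheses of Theorem \ref{thmB} are in force, and $\rho=|x|+\sqrt{-t}$.

\begin{proposition}\label{profile}
For every small $\delta>0$ there are $\gamma$ as in Theorem \ref{thmB} and a smooth equivariant solution $v_s=v_s(x/\sqrt{-t})$ of \eqref{sys} on $\R^n\times(-\infty,0)$ such that
\begin{equation}\label{vs}
|v_s-(0,\theta_*)|\le\delta/4,\qquad|\nabla v_s|^2+|\nabla^2v_s|+|\partial_tv_s|\le C\rho^{-2}.
\end{equation}
Its temperature is not constant, and $\dive w\ne0$ at $x=0$.
\end{proposition}

\begin{proof}
The proof has four steps.

\step{Step 1: The Profile Equations}
Let $\lambda_*,\kappa_*,\alpha_*$ be the values at $(\theta_*,0)$, and let $m=-\theta_*\partial_\theta\lambda(\theta_*,0)/\lambda_*$. By \eqref{cond}, $m>1$. For parameters $a,b>0$ put $s=(-\alpha_*t/a\kappa_*)^{1/2}$, $\xi=|x|/s$, and
$$\varphi=bs\Phi(\xi),\qquad\theta=\theta_*+\frac{b^2\lambda_*}{\kappa_*}\Theta(\xi),\qquad\gamma=\frac{a\kappa_*\lambda_*}{\alpha_*}\,g(\xi).$$
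With $W=\Phi'$ and $G=\xi W-\Phi$, system \eqref{radial} becomes
\begin{equation}\label{ode}
\begin{gathered}
(\tilde\lambda W)'+\frac{n-1}\xi\tilde\lambda W=\frac g2G,\qquad G'=\xi W',\\
a\Big((\tilde\alpha\Theta')'+\frac{n-1}\xi\tilde\alpha\Theta'\Big)=\frac{\tilde\kappa\xi}2\Theta'-\Xi,\qquad\Xi=\frac g4G^2-\frac{\tilde m\xi}2WW'.
\end{gathered}
\end{equation}
Here $\tilde\lambda=\lambda/\lambda_*$, $\tilde\kappa=\kappa/\kappa_*$, $\tilde\alpha=\alpha/\alpha_*$ and $\tilde m=-\theta\partial_\theta\lambda/\lambda_*$ are smooth functions of $(b,W,\Theta)$. For $b=0$ they equal $1,1,1$ and $m$.

For the moment we regard $g$ as a given function of $\xi$, namely
$$g=g_\infty+(1-g_\infty)\chi\big((\xi-R)/\epsilon\big).$$
The function $\chi$ is smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\epsilon=0$, $g$ is the corresponding step function. For small $b$, \eqref{ode} is a first order system for $(W,G,\Theta,\tilde\alpha\Theta')$ in which $g$ is not differentiated.

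\step{Step 2: The Case $b=\epsilon=0$}
Where $g$ is constant, $\Phi$ solves Kummer's equation with parameters $-1/2$ and $n/2$ in the variable $g\xi^2/4$. We use the standard facts on this equation from \cite[Chapter 13]{NIST}. On $[0,R]$ take the regular solution with $G(0)=1$, that is $\Phi=-M(-\frac12,\frac n2,\frac{\xi^2}4)$. All its non-constant Taylor coefficients in $\xi^2$ are positive, so $W,G>0$ for $\xi>0$. As $\xi\to\infty$ it satisfies
$$\Phi\sim c\,\xi^{-n-1}e^{\xi^2/4},\quad W\sim\frac\xi2\Phi,\quad W'\sim\frac\xi2W,\quad G\sim\xi W,\quad\Xi\sim-\frac{m-1}4\xi^2W^2,$$
with $c>0$. Hence $y:=G(R)/(RW(R))\in(\frac12,1)$ for large $R$.

On $[R,\infty)$ take the solution given by Tricomi's function,
$$W(\xi)=\frac{W_\infty}{\sqrt\pi}\int_0^\infty e^{-r}r^{-1/2}\Big(1+\frac{4r}{g_\infty\xi^2}\Big)^{(n-1)/2}dr,\qquad W_\infty>0 .$$
Here $W'<0$ and $G\sim2(n-1)W_\infty/(g_\infty\xi)$, so $G=\int_\xi^\infty r|W'(r)|\,dr>0$. The first equation of \eqref{ode} now gives
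\begin{equation}\label{outer}
g_\infty G/2+|W'|=(n-1)W/\xi .
\end{equation}

The quotient $G(R)/(RW(R))$ of this solution is an analytic function of $g_\infty$ alone. By \eqref{outer} it is less than $2(n-1)/(g_\infty R^2)$. As $g_\infty\to0$, the function $W(\xi)/W(R)$ tends to $(R/\xi)^{n-1}$ locally in $C^1$. By Fatou's lemma the lower limit of the quotient is then at least $(n-1)\int_1^\infty r^{1-n}dr>1$. So the quotient crosses the value $y$ at an isolated point $g_\infty^*$, and $g^*_\infty\le4(n-1)/R^2<1$. Choose $W_\infty=W_\infty^*$ so that $W$ is continuous at $R$. Then $G$ is continuous as well.

Put $\omega_a=\xi^{n-1}e^{-\xi^2/4a}$. The equation for $\Theta$ reads $a(\omega_a\Theta')'=-\omega_a\Xi$. We solve it by
\begin{equation}\label{Theta}
\Theta'=-\frac1{a\omega_a}\int_0^\xi\omega_a\Xi\quad(\xi<R),\qquad\Theta'=\frac1{a\omega_a}\int_\xi^\infty\omega_a\Xi\quad(\xi>R).
\end{equation}
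The jump of $\Theta'$ at $R$ has the sign of $I(a)=\int_0^\infty\omega_a\Xi$. For $\xi>R$ we have $G\le RW(R)$, so \eqref{outer} gives $0<\Xi\le C(n,m)W(R)^2$. Therefore, as $R\to\infty$,
$$I(1)=R^ne^{-R^2/4}W(R)^2\Big(-\frac{m-1}2+o(1)\Big)<0 .$$
On the other hand $\Xi\ge c\,\xi^{-2}$ near infinity and $n\ge2$, so $I(a)\to\infty$ as $a\to\infty$. Hence $I(a_1)>0$ for some $a_1>1$.

We claim that, if $R$ is large, every zero $a\ge1$ of $I$ gives
\begin{equation}\label{mono}
\Theta'>0\ \text{ on }[R-1,\infty),\qquad\Theta\le\Theta(R-1)\ \text{ on }[0,R-1].
\end{equation}
For $\xi\ge R$ this follows from $\Xi>0$. Next, $\omega_1\le\omega_a\le\xi^{n-1}$, and $\Xi$ is negative for large $\xi<R$ with the growth stated above. So there is $\xi_1$, independent of $a\ge1$ and $R$, such that $a\Theta'\ge1$ on $[\xi_1,R]$. On $[0,\xi_1]$ we have $|a\Theta'|\le C$, again uniformly. This proves \eqref{mono}. We now fix $R$ and $a_1$.

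\step{Step 3: Solutions near Zero and near Infinity}
Let $\mathsf p=(W_\infty,g_\infty,a,\Theta_\infty)$ vary in a compact set on which the first three entries are positive, and let $b$ and $\epsilon$ be small. The origin is a regular singular point of \eqref{ode}. The usual contraction argument gives a smooth radial solution with $G(0)=1$ and $\Theta(0)=0$. It extends to $[0,R]$ and depends continuously on $(a,b)$. We mark it by a superscript $-$.

For $\xi>R+1$, eliminate $G$ by the first equation. Then $Y=(W,\Theta)$ solves
$$Y''=\frac\xi2B(Y)Y'+h,\qquad B(Y)\big|_{b=0}=\begin{pmatrix}g_\infty&0\\mW/a&1/a\end{pmatrix},$$
where $h$ is a quadratic form in $(Y',1/\xi)$ with coefficients smooth in $Y$ and the parameters. Put $Y_\infty=(W_\infty,\Theta_\infty)$ and $B_\infty=B(Y_\infty)$. For small $b$ we have $|e^{-rB_\infty}|\le Ce^{-cr}$ for $r\ge0$. Consider
$$Y'(\xi)=-\int_\xi^\infty e^{(\xi^2-r^2)B_\infty/4}\Big(\frac r2\big(B(Y)-B_\infty\big)Y'+h\Big)dr,\qquad Y=Y_\infty-\int_\xi^\infty Y' .$$
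The first integral gains a factor $1/\xi$. So this equation is a contraction on the set $|Y'|\le K\xi^{-3}$, $\xi\ge R'$, if first $K$ and then $R'$ are chosen large. The solution satisfies $Y''=O(\xi^{-2})$.

We continue it down to $\xi=R$ and mark it by a superscript $+$. It is continuous in $(\mathsf p,b,\epsilon)$ up to $b=\epsilon=0$, where it is the solution of Step 2.

\step{Step 4: Matching and the Choice of $\gamma$}
At $\xi=R$ consider the four differences
$$W^+-W^-,\qquad\frac{G^+}{W^+}-\frac{G^-}{W^-},\qquad(\tilde\alpha\Theta')^+-(\tilde\alpha\Theta')^-,\qquad\Theta^+-\Theta^- .$$
Let first $b=\epsilon=0$. Take $W_\infty$ in a small interval around $W_\infty^*$, and $g_\infty$ in a much smaller one around $g_\infty^*$. Take $a\in[1,a_1]$, and $\Theta_\infty$ in a large interval. By Step 2, the $i$-th difference has strictly opposite signs on the two $i$-th faces of this box. This persists for small $b$ and $\epsilon$. By the Poincar\'e-Miranda theorem all four differences vanish at some $\mathsf p$, and we obtain a smooth solution of \eqref{ode} on $[0,\infty)$.

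Along a sequence $b,\epsilon\to0$ these parameters converge to a point with $g_\infty=g_\infty^*$, $W_\infty=W_\infty^*$ and $I(a)=0$. The functions $\Theta$ converge uniformly on $[0,\infty)$, and in $C^1$ near $R$. By \eqref{mono}, far enough along the sequence,
$$\Theta'>0\text{ on }[R-1,R+1],\qquad\Theta<\Theta(R)\text{ on }[0,R),\qquad\Theta>\Theta(R+\epsilon)\text{ on }(R+\epsilon,\infty).$$
Since $g$ is constant on $[0,R]$ and on $[R+\epsilon,\infty)$, it is a smooth non-increasing function of $\Theta$. This defines $\gamma(\theta)$, with bounds independent of $b$ and $\epsilon$.

The first estimate in \eqref{vs} holds for small $b$. The second follows from $Y'=O(\xi^{-3})$ and $Y''=O(\xi^{-2})$. Finally, $G(0)=1$ gives $W'(0)\ne0$.
\end{proof}

Let $L=\mathcal F'(v_s)$. By \eqref{vs}, this operator satisfies the hypotheses of Proposition \ref{Lp} outside any neighborhood of the point $(0,0)$. With $(\cT Z)(x,t)=Z(x/2,t/4)$ we have $L\cT=\frac14\cT L$. Fix $p>n+2$ and let $\cS=Q_1\setminus Q_{1/2}$. For equivariant functions on $Q_1$ define
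$$\|Z\|_\XX=\sup_{k\ge0}2^{k\beta}|\cT^kZ|_\cS,\qquad\|f\|_\YY=\sup_{k\ge0}2^{k(\beta-2)}\|\cT^kf\|_{L_p(\cS)} .$$
Here $|Z|_\cS$ is the sum of the norm in $W^{2,1}_p(\cS)$ and the supremum norms of $Z$ and $\nabla Z$. By Sobolev embedding it is equivalent to the first of these. Elements of $\XX$ are required to lie in $W^{2,1}_p(Q_1\setminus Q_r)$ for all $r>0$.

\begin{proposition}\label{inverse}
For some $\beta\in(2,3)$, the operator $L:\XX\to\YY$ has a bounded linear right inverse $\mathcal R$.
\end{proposition}

\begin{proof}
All functions below are equivariant.

\step{Step 1: Forward Solutions}
Let $f\in L_p$ be supported in $\cS$, and let $Z$ solve $LZ=f$ on $\R^n\times(-1,0)$ with $Z(-1)=0$. We claim that
\begin{equation}\label{forward}
\|Z\|_{W^{2,1}_p((\R^n\times(-1,0))\setminus Q_r)}\le C(r)\|f\|_p\qquad(r>0).
\end{equation}
Put $t_k=-4^{-k}$. Rescale each interval $(t_k,t_{k+1})$ to $(-1,-1/4)$ and apply Proposition \ref{Lp}. This bounds the norm of $Z$ in $W^{2,1}_p(\R^n\times(-1,t_k))$ by $C^k\|f\|_p$.

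Let $N_k(r)$ be the corresponding norm on $\{|x|>r\}\times(-1,t_k)$. Multiply $Z$ by a cut-off function which vanishes on $B_{r/2}$ and equals one outside $B_r$. On its support the coefficients are regular up to $t=0$, so Proposition \ref{Lp} applies with a constant independent of $k$. The commutator is of first order. For $t\le t_j$, the norm of $Z(t)$ in $W^1_p(|x|>r/2)$ is at most $C(r)N_j(r/2)$. Hence
$$N_k(r)\le C(r)\Big(\|f\|_p+\sum_{j\le k}4^{-j/p}N_j(r/2)\Big).$$
Each use of this inequality lowers the exponential growth rate in $k$ by a fixed amount. After finitely many uses we arrive at \eqref{forward}.

\step{Step 2: Compactness of the Dilation}
Let $\cH$ be the space of solutions of $LZ=0$ in $Q_1$ which lie in $W^{2,1}_p(Q_1\setminus Q_r)$ for all $r>0$. We give it the norm of $W^{2,1}_p(\cS)$. Let $\zeta$ equal one near $\overline{Q_{1/2}}$ and vanish near the parabolic boundary of $Q_1$. For $Z\in\cH$, the function $\zeta Z$ is the forward solution with $f=[L,\zeta]Z$. So \eqref{forward} gives
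$$\|\zeta Z\|_{W^{2,1}_p(Q_1\setminus Q_r)}\le C(r)\big(\|Z\|_{L_p(\cS)}+\|\nabla Z\|_{L_p(\cS)}\big).$$
It follows that $\cH$ is a Banach space and that $\cT:\cH\to\cH$ is compact.

Choose $\beta\in(2,3)$ so that $\cT$ has no eigenvalue of modulus $2^{-\beta}$. Let $P$ be the spectral projection for the eigenvalues of larger modulus, and let $\cT_+$ be the restriction of $\cT$ to its range. For some $\epsilon\in(0,\beta-2)$ and all $k\ge0$,
\begin{equation}\label{dich}
\|\cT^k(I-P)\|\le C2^{-k(\beta+\epsilon)},\qquad\|\cT_+^{-k}P\|\le C2^{k(\beta-\epsilon)} .
\end{equation}

\step{Step 3: Summation}
Let $\|f\|_\YY\le1$, and put $f_j=4^{-j}1_\cS\cT^jf$ for $j\ge0$. Then $\|f_j\|_p\le2^{-j\beta}$. Let $F_j$ be the forward solution for $f_j$, extended by zero to $t<-1$. Then $\cT F_j\in\cH$, and we define on $Q_1$
$$Z_j(x,t)=F_j(2^jx,4^jt)-(\cT_+^{-j-1}P\cT F_j)(x,t).$$
The function $LZ_j$ is the restriction of $f$ to $Q_{2^{-j}}\setminus Q_{2^{-j-1}}$.

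For $k>j$ we have $\cT^kZ_j=\cT^{k-j-1}(I-P)\cT F_j$. For $k\le j$, \eqref{forward} bounds the contribution of the first term of $Z_j$ to $|\cT^kZ_j|_\cS$ by $C4^{j-k}2^{-j\beta}$. Together with \eqref{dich} this gives, in both cases,
$$2^{k\beta}|\cT^kZ_j|_\cS\le C2^{-\epsilon|k-j|}.$$
Hence $\mathcal Rf=\sum_jZ_j$ has the required properties.
\end{proof}

\section{Linear Estimates in the Plane}

We begin with frozen coefficients. The elimination of $\varphi$ follows the Schur reduction in \cite[Section 5]{HP17}. The Helmholtz projection is denoted by $\mathbb P$.

\begin{lemma}\label{frozen}
Let $\cK\in W^1_4(\Omega)$ satisfy \eqref{coerc}, and let $c\in C(\overline\Omega)$ with $c_0\le c\le1/c_0$. Put
$$A(u,\theta,\varphi)=-(\mathbb P\dive S_0,\,c\Delta\theta,\,\Pi_0),\qquad(S_0,\Pi_0)=\cK(\nabla u,\Delta\varphi).$$
Then $A\in\mathcal L(X_1,X_0)$ has maximal $L_p$-regularity. If $|J|\le1$ and $v\in\EE_1(J)$ vanishes at the left end point of $J$, then
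$$\|v\|_{\EE_1(J)}\le C_0\|\dot v+Av\|_{L_p(J;X_0)}+C_1\|v\|_{L_p(J;X_0)} .$$
Here $C_0$ depends only on $c_0,p,\Omega$, and $C_1$ in addition on $\|\nabla\cK\|_4$.
\end{lemma}

\begin{proof}
The operator $-c\Delta$ is self-adjoint in $L_2(dx/c)$. The rest of $A$ is associated in $L_{2,\sigma}\times H^1$ with the form $\int S_0:\nabla u'+\Pi_0(\Delta\varphi'-\varphi')$. Its form domain consists of the solenoidal $u\in H^1_0$ and the $\varphi\in H^2$ with $\partial_\nu\varphi=0$. The form is bounded and, after a shift, coercive, with constants depending only on $c_0$ and $\Omega$. De Simon's theorem \cite{dS64} therefore gives the estimate for $\dot v$ and $Av$.

It remains to identify the domain. If $(u,\varphi)$ is mapped to $(f,g)$, then testing with $\varphi'$ shows $\Pi_0=-g\in H^1$. The coefficient of $\Delta\varphi$ in $\Pi_0$ is at least $c_0$, so $\Delta\varphi$ can be expressed by $\nabla u$ and $g$. This leaves a Stokes system for $u$, whose coefficients are coercive with the same constant $c_0$. For the stream function it is a strongly elliptic Dirichlet problem of order four. For smooth $\cK$, difference quotients give
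$$\|u\|_{H^2}+\|\varphi\|_{H^3}\le C_0\big(\|f\|_2+\|g\|_{H^1}+\|\nabla\cK\|_4\|\nabla U\|_4+\|u\|_{H^1}+\|\varphi\|_{H^2}\big).$$
The last three terms are of lower order. Interpolation and approximation of $\cK$ finish the proof.
\end{proof}

The main estimate requires no continuity of the coefficients. Let $H$ be $\R^2$ or the half-plane $\{x_2>0\}$. From now on balls and cylinders are intersected with $H$. Let $0<\varrho\le1/8$ and $J=(-\varrho^2,0)$. Suppose that $\Psi=(\sigma,\varphi)\in H^1(J;H^1)\cap L_2(J;H^2)$ solves, on $B_2\times J$,
\begin{equation}\label{lin}
\begin{gathered}
\int\nabla\partial_t\sigma\cdot\nabla q+\Sigma:(\nabla^2q+\Gamma\nabla q)=0\quad\text{for all }q\in H^2_0(B_2),\qquad\partial_t\varphi=\Pi,\\
(\Sigma,\Pi)=\cA(\nabla^2\sigma,\Delta\varphi)+F,\qquad\sigma=\partial_2\sigma=\partial_2\varphi=0\ \text{ on }\partial H .
\end{gathered}
\end{equation}
Write $\delta_h\sigma(t)=\sigma(t)-\sigma(t-h)$, and let $X^\circ$ be the trace-free part of a symmetric matrix $X$. We assume the following, for all $z\in\overline{B_{1/2}}\times(-\varrho^2/2,0]$.

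\smallskip
(H1) $|\cA|,|\Gamma|\le\Lambda$, and $\cA(X,y)\cdot(X,y)\ge\Lambda^{-1}(|X^\circ|^2+y^2)$.

(H2) $\|\nabla^2\Psi\|_2+\|F\|_2\le\Lambda$, $\|F\|_\infty\le\Lambda\varrho^{-2}$, and $\|\delta_h\sigma\|_2\le\Lambda h^{3/4}$ for $0<h<\varrho^2$.

(H3) For each $\epsilon>0$, at most $N(\epsilon)$ of the radii $r_j=2^{-j}\varrho$, $j\ge2$, are {\em $\epsilon$-bad}. This means that $\langle|\cA-\cA_0|\rangle_{Q_{r_j}(z)}>\epsilon$ for every constant $\cA_0$.

\begin{proposition}\label{morrey}
For these $z$ and $r\le\varrho/4$, with $C$ depending only on $\Lambda$ and $N(\cdot)$,
$$\int_{Q_r(z)}|\nabla^2\Psi|^2+r^{-2}\int_{Q_r(z)}\big|\nabla\Psi-\langle\nabla\Psi\rangle_{Q_r(z)}\big|^2\le C(r/\varrho)^{5/2}.$$
\end{proposition}

\begin{proof}
Fix $z=(x,t_0)$, and let $E(r)$ be the integral of $|\nabla^2\Psi|^2$ over $Q_r(z)\cap(B_2\times J)$. By (H2), the same integral of $|F|^2$ is at most $C\Lambda^2(r/\varrho)^{5/2}$ for all $r>0$.

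\step{Step 1: Time Increments}
Let $R\le\varrho/4$ and $K\ge\Lambda^2\varrho^{-5/2}$, and suppose that $E(R')\le KR'^{\,5/2}$ for all $R'\ge R$. We show that
\begin{equation}\label{incr}
\|\delta_h\sigma-c(t)\|_{L_2(Q_R(z))}\le CK^{1/2}h^{3/4}R^{7/4}\qquad(0<h\le R^2).
\end{equation}
Here $c=0$ if $\operatorname{dist}(x,\partial H)\le R$. Otherwise $c(t)$ is the mean of $\delta_h\sigma(t)$ over $B_R(x)$.

Let $g$ be supported in $B_R(x)$ with $\|g\|_2=1$, and with mean zero in the second case. Take the Newtonian potential of $g$, or of its odd extension if $H$ is a half-plane. Multiply it by a fixed cut-off function, equal to one on $B_1$ and supported in $B_{3/2}$, and call the result $q$. Then $q=0$ on $\partial H$ and $-\Delta q=g+O(R^2)$.

Let $A_0=B_{4R}(x)$, and let $A_j$, $j\ge1$, be the subsequent dyadic annuli. Put $R_j=2^jR$. The potential decays like that of a dipole, so
$$\|\nabla^kq\|_{L_2(A_j)}\le CR^2R_j^{-k},\qquad k=0,1,2 .$$

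Put $\ell=\sqrt h$. Let $\zeta(x_2)$ be a standard cut-off function, zero for $x_2\le\ell/2$ and one for $x_2\ge\ell$; if $H=\R^2$, let $\zeta=1$. Test \eqref{lin} with $\zeta q$ and integrate over $(t-h,t)$. In the term with $(1-\zeta)q$, integrate by parts. This gives
\begin{equation}\label{layer}
\Big|\int\nabla\delta_h\sigma\cdot\nabla q\Big|\le C\int\mathcal G\,\Big(\ell^2|\nabla^2q|+\ell^2|\nabla q|+(\ell|\nabla q|+|q|)1_{\{x_2<\ell\}}\Big),
\end{equation}
where $\mathcal G=|\nabla^2\sigma(t)|+|\nabla^2\sigma(t-h)|+h^{-1}\int_{t-h}^t|\Sigma|$.

By the trace and Poincar\'e inequalities, the norms of $\ell\nabla q$ and $q$ in $L_2(A_j\cap\{x_2<\ell\})$ are at most $C\ell^{3/2}R^2R_j^{-3/2}$. As $\ell\le R_j\le C$, the whole bracket obeys this bound in $L_2(A_j)$. The norm of $\mathcal G$ in $L_2(A_j\times(t_0-R^2,t_0))$ is at most $CK^{1/2}R_j^{5/4}$. Since $5/4<3/2$, we can sum over $j$. The term $O(R^2)$ contributes at most $CR^2\Lambda h^{3/4}$, by (H2). Duality gives \eqref{incr}.

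\step{Step 2: A Local Energy Inequality}
Consider $Q_{2R}$, centered on $\partial H$ or not meeting it, and suppose $|\Gamma|\le1/R$. Let $\chi$ be a standard cut-off function between $Q_R$ and $Q_{2R}$, radial in space. Test the first equation of \eqref{lin} with $\chi^2\sigma$ and the second with $-\chi^2\Delta\varphi$. Use (H1) and the identities
$$\int|\nabla^2(\chi\sigma)|^2=2\int|(\nabla^2(\chi\sigma))^\circ|^2,\qquad\int|\nabla^2(\chi\varphi)|^2=\int|\Delta(\chi\varphi)|^2 .$$
With $Y=|F|+R^{-1}|\nabla\Psi|+R^{-2}|\Psi|$ we obtain
\begin{equation}\label{cacc}
\int_{Q_R}|\nabla^2\Psi|^2\le C\int_{Q_{2R}}(|\nabla^2\Psi|+Y)Y+C\Big|\int_{Q_{2R}}\partial_t\sigma\,\dive(\sigma\nabla\chi^2)\Big| .
\end{equation}

\step{Step 3: A Liouville Theorem}
Let $\Psi$ solve \eqref{lin} on $H\times(-\infty,0)$, in the sense of distributions in time, with constant $\cA$ and $F=\Gamma=0$. Suppose that for $R\ge1$ and $h\le R^2$
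\begin{equation}\label{growth}
\int_{Q_R}|\nabla^2\Psi|^2\le CR^{5/2},\qquad\|\delta_h\sigma-l\|_{L_2(Q_R)}\le Ch^{3/4}R^{7/4}.
\end{equation}
Here $l=0$ in the half-plane, while in the plane $l$ is affine in $x$ and may depend on $t,h,R$. We claim that $\nabla^2\Psi=0$.

After mollifying in $x_1$ and $t$, all $\partial_1^i\partial_t^k\Psi$ are solutions satisfying the first bound. Suppose that this bound holds with an exponent $s$ in place of $5/2$ for all $k$ and all $i\ge i_0$. Apply \eqref{cacc} to $\partial_1^2\Psi'$, where $\Psi'$ is one of these derivatives. Note that $\partial_1^2\Psi'$, $\nabla\partial_1^2\Psi'$ and $\partial_t\partial_1^2\Psi'$ are components of $\nabla^2\Psi'$, $\nabla^2\partial_1\Psi'$ and $\nabla^2\partial_t\Psi'$. Every term on the right carries a factor $1/R$. So the bound holds with exponent $s-1$ for $i\ge i_0+2$.

It follows that $\partial_1^6\nabla^2\Psi=0$. A non-constant polynomial in $x_1$ would give growth at least $R^3$ in \eqref{growth}. Hence $\partial_1\nabla^2\Psi=0$.

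In the plane the same argument applies to $x_2$, so $\nabla^2\Psi$ depends only on $t$. Then $\partial_t\nabla\varphi=0$. The second bound in \eqref{growth} gives $\delta_h\nabla^2\sigma=0$. So $\nabla^2\Psi$ is constant, and it vanishes by the first bound.

In the half-plane, the boundary conditions give $\sigma=\sigma(x_2,t)$ and $\partial_1\varphi=a(t)x_1+b(t)$. Since $\partial_t\partial_1\varphi=\partial_1\Pi=0$, the function $a$ is constant, hence zero by \eqref{growth}. Thus $Z=\partial_2\Psi$ depends only on $(x_2,t)$, vanishes at $x_2=0$, and solves
$$\partial_tZ-B\partial_2^2Z=(c(t),0).$$
The matrix $B$ is constant, and its symmetric part is positive definite.

Test the first component with $\chi(x_2/R)$, where $\chi\in C_c^\infty(0,1)$ and $\int\chi=1$. This gives
$$R\int_{t-h}^tc=\frac1R\int_0^R\Big(\int_{t-h}^t\Sigma_{22}-\delta_h\sigma\Big)\chi'(x_2/R)\,dx_2 .$$
By \eqref{growth}, the right side is $O(R^{3/4})$ in $L_2$ of any bounded time interval. So $c=0$. Odd reflection and the interior estimate now give $\sup_{Q_R}|\partial_2Z|^2\le CR^{-3}R^{3/2}$. Letting $R\to\infty$ proves the claim.

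\step{Step 4: Growth Occurs Only near Bad Scales}
Let $K_j$ be the largest of the numbers $\Lambda^2\varrho^{-5/2}$ and $r_i^{-5/2}E(r_i)$, $0\le i\le j$. Then $K_0=\Lambda^2\varrho^{-5/2}$ and $K_j\le2^{5/2}K_{j-1}$. Moreover $E(R)\le2^{5/2}K_jR^{5/2}$ for all $R\ge r_j$. We claim that there is $k=k(\Lambda)\ge2$ such that
\begin{equation}\label{claim}
j\ge2k\ \text{ and }\ K_j>K_{j-1}\ge kK_0\quad\Longrightarrow\quad r_{j-k}\text{ is }2^{-5k}\text{-bad}.
\end{equation}

Otherwise there is a counterexample for each $k$. Rescale it parabolically around its point $z$ by $r_j$, and divide by $E(r_j)^{1/2}$. We obtain solutions $\Psi_k$ on domains which exhaust space and negative time, with $\int_{Q_1}|\nabla^2\Psi_k|^2=1$. Since $E(r_j)=K_jr_j^{5/2}$, they satisfy the first bound in \eqref{growth}, as well as \eqref{incr} with $K\le C$, for each fixed $R\ge1$ and large $k$. Also $F_k\to0$ in $L_{2,\rm loc}$ and $\Gamma_k\to0$ uniformly. Along a subsequence, $\cA_k$ converges in $L_{1,\rm loc}$ to a constant.

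If the rescaled distance to the boundary stays bounded, move the origin to the nearest boundary point. Otherwise the limit domain is the plane. In that case subtract from $\sigma_k(t)$ its $L_2(B_1)$-projection onto the affine functions, which does not affect \eqref{lin}. In both cases subtract from $\varphi_k$ an affine function of $x$, independent of $x_2$ in the half-plane, so that $\varphi_k$ and its tangential derivatives have mean zero on $Q_1$. In the plane both derivatives count as tangential.

On each cylinder $B\times I$, the functions $\Psi_k$ are now bounded in $L_2(I;H^2)$ and satisfy $\|\delta_h\Psi_k\|_2\le Ch^{3/4}$. So a subsequence converges strongly in $L_2$ and weakly in $L_2(I;H^2)$. Step 3 applies to the limit, and by the normalization the limit is zero.

By interpolation, $\nabla\Psi_k\to0$ in $L_2$, and $\sigma_k\to0$ in $H^{2/3}(I;L_2)$ and in $H^{1/3}(I;H^1)$. The last term in \eqref{cacc} is bounded by the product of these two norms, because $\partial_t$ maps $H^{2/3}(I)$ into the dual of $H^{1/3}(I)$. So \eqref{cacc} gives $\nabla^2\Psi_k\to0$ in $L_{2,\rm loc}$. This contradiction proves \eqref{claim}.

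\step{Step 5: Conclusion}
By \eqref{claim} and (H3), once $K_j$ has reached $kK_0$ it increases at most $2k+N(2^{-5k})$ more times. Hence $K_j\le CK_0$ for all $j$, which is the estimate for $\nabla^2\Psi$.

Let $\mathsf m(t)$ be a smooth weighted mean of $\nabla\Psi(t)$, with weight compactly supported in $B_r(x)$. Integrate by parts, and use \eqref{incr} for $\sigma$ and $\partial_t\varphi=\Pi$ for $\varphi$. This gives $\int_{t_0-r^2}^{t_0}|\delta_h\mathsf m|^2\le C(r/\varrho)^{5/2}$ for $h\le r^2$. Together with Poincar\'e's inequality in space, this is the estimate for $\nabla\Psi$.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{thmB}]
System \eqref{sys} is invariant under parabolic scaling, so we may assume $\Omega=B_1$. Take $\gamma$ and $v_s$ from Proposition \ref{profile}. Let $\chi\in C_c^\infty(B_1)$ be a radial cut-off function, equal to one on $B_{3/4}$, and put
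$$v_a=\chi v_s+(1-\chi)(0,\theta_*),\qquad L_a=\mathcal F'(v_a).$$
We work on $\Omega\times(-T,0)$, with $T$ small. The norms of $\XX$ and $\YY$ are restricted to this set, and elements of $\XX$ are now required to satisfy the boundary conditions. A function supported in $|x|\ge1/8$ has $\YY$-norm at most $CT^{1/p}$ times its supremum. In particular, \eqref{vs} gives $\|\mathcal F(v_a)\|_\YY\le CT^{1/p}$.

Choose a strongly parabolic operator with uniformly continuous coefficients on $Q_1$, which agrees with the principal part of $L_a$ for $|x|\ge1/8$. It is obtained by cutting off $v_a-(0,\theta_*)$ near $x=0$. Let $\mathcal R_0$ be its forward solution operator from Proposition \ref{Lp}.

Take radial functions with $\chi_1+\chi_2=1$, where $\chi_1\in C_c^\infty(B_{1/2})$ equals one on $B_{1/4}$. Let $\tilde\chi_i$ be radial and equal to one on the support of $\chi_i$, with $\tilde\chi_1\in C_c^\infty(B_{3/4})$ and $\tilde\chi_2=0$ on $B_{1/8}$. Extend $f\in\YY$ by zero to $t<-T$ and set
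$$\mathcal R_1f=\tilde\chi_1\mathcal R(\chi_1f)+\tilde\chi_2\mathcal R_0(\chi_2f).$$
Then $\mathcal R_1:\YY\to\XX$ is bounded, uniformly in $T$. The error $L_a\mathcal R_1f-f$ is supported in $|x|\ge1/8$ and contains only derivatives of order at most one. Its $\YY$-norm is therefore at most $CT^{1/p}\|f\|_\YY$. By a Neumann series, $L_a$ has a right inverse $\mathcal R_a$, bounded uniformly for small $T$.

Let $\mathcal N(Z)=\mathcal F(v_a+Z)-\mathcal F(v_a)-L_aZ$. By \eqref{vs}, the functions $\cT^kv_a$ and their first two space derivatives are bounded on $\cS$, uniformly in $k$. So Taylor's formula on each shell gives, for small $Z,Z'\in\XX$,
$$\|\mathcal N(Z)-\mathcal N(Z')\|_\YY\le C(\|Z\|_\XX+\|Z'\|_\XX)\|Z-Z'\|_\XX .$$
For small $T$, the contraction principle yields a solution of $Z=-\mathcal R_a(\mathcal F(v_a)+\mathcal N(Z))$ with $\|Z\|_\XX\le CT^{1/p}$.

Thus $v=v_a+Z$ is an equivariant solution of \eqref{sys} which satisfies the boundary conditions, and
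$$|Z|\le CT^{1/p}\rho^\beta,\qquad|\nabla Z|\le CT^{1/p}\rho^{\beta-1},\qquad\beta>2 .$$
By parabolic regularity, $v$ is smooth on $\overline\Omega\times(-T,0)$. Start at time $-T/2$ and translate time. Section 2 turns $v$ into a solution of \eqref{EL}. Assertions a)--c) follow from Proposition \ref{profile} and the bounds for $Z$, since $|\nabla d|=|w|$ and $|\nabla^2d|^2=|\nabla w|^2+|w|^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write \eqref{planar} as $\dot v+A(v)v=F(v)$ for $v=(u,\theta,\varphi)$. Here $A(v)$ is the operator of Lemma \ref{frozen} with $\cK=\cK(\theta,d)$ and $c=\alpha/\kappa$. As $p>4$, we have $X_\gamma\hookrightarrow W^1_4\times W^1_4\times W^2_4$. So Proposition \ref{QL} applies and gives a maximal solution on $[0,t^+)$. Constants below may depend on its initial value, but not on $t$ or $M$.

\step{Step 1: Localization}
Let $M$ be large and $\varrho=1/M$. Let $\varrho^2\le t_0<t^+$, and suppose that
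\begin{equation}\label{M}
|U|\le M\quad\text{on }\Omega\times[t_0-\varrho^2,t_0].
\end{equation}
We verify the hypotheses of Proposition \ref{morrey}, with $t_0$ as the origin of time.

Cover $\overline\Omega$ by the images of $B_{1/8}$ under finitely many conformal charts, each smooth on a closed disc or half-disc $\overline{B_2}$. In the second case the flat part is mapped into $\partial\Omega$. Write $u=\nabla^\perp\sigma$, with $\sigma=0$ on the boundary component met by the chart, or on any component for an interior chart.

Test the momentum equation with $\nabla^\perp q$. The Dirichlet integral is conformally invariant. The Hessian transforms, up to a rotation and the conformal factor, into $\nabla^2q+\Gamma\nabla q$ with bounded $\Gamma$. So we obtain \eqref{lin} with $|F|\le C(1+|U|^2)$. The coefficient $\cA$ is $\cK(\theta,d)$, up to smooth rotations and a smooth positive factor. Since $|D|=|(\nabla^2\sigma)^\circ|$ in the original variables, (H1) follows from \eqref{coerc}. The first two bounds in (H2) follow from \eqref{apriori} and \eqref{M}.

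For the third bound, let $\mathcal W$ be the space of $H^1(\Omega)$-functions which are locally constant on $\partial\Omega$ and vanish on the chosen component. Given $g\in L_2(\Omega)$, define $q\in\mathcal W$ by $\int\nabla q\cdot\nabla q'=\int gq'$ for all $q'\in\mathcal W$. Then $\|q\|_{H^2}\le C\|g\|_2$ and $\int g\,\delta_h\sigma=\int\nabla q\cdot\nabla\delta_h\sigma$.

Repeat the proof of \eqref{layer} in $\Omega$, cutting off $q$ minus its boundary value in a layer of width $\sqrt h$. The integral is then at most $Ch^{3/4}\|\mathcal G\|_2\|g\|_2$, where $\mathcal G$ is formed with the full stress in \eqref{planar}. By \eqref{apriori}, $\mathcal G$ is bounded in $L_2(\Omega\times J)$. This proves (H2).

\step{Step 2: The Number of Bad Scales}
By \eqref{apriori}, $\partial_t\varphi$ is bounded in $L_2(\Omega\times J)$. Average $\varphi$ over balls of radius $(r/M)^{1/2}$ and use \eqref{M}. This gives
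\begin{equation}\label{oscd}
\operatorname{osc}_{Q_r(z)}\varphi\le C(Mr)^{1/2}\qquad(r\le\varrho/4).
\end{equation}

Let $\epsilon>0$. By (L), there is a level $e_1$ such that replacing $e$ by $\bar e=\min\{e,e_1\}$ changes $\cA$ by at most $\epsilon/3$. Pass to the chart and reflect evenly across $\partial H$. By \eqref{energy}, $\bar e$ is then a supersolution of an operator $\mathcal P$ as in Section 3, with $|b|\le CM$.

Put $\mathsf i(r)=\inf_{Q_r(z)}\bar e$ and apply Proposition \ref{scalar}\,a) to $\bar e-\mathsf i(2r)$. For $r\le\varrho/4$ we get
$$\big\langle|\bar e-\mathsf i(2r)|\big\rangle_{Q_r(z)}\le\delta^2e_1+C(\delta)\big(\mathsf i(\delta r/2)-\mathsf i(2r)\big).$$
Now $\cA$ is a Lipschitz function of position, of $d$, and of $e\in[0,e_1]$. Choose for $\delta$ a sufficiently small power of $2$. Then there is a constant $\cA_0$ with
$$\langle|\cA-\cA_0|\rangle_{Q_r(z)}\le\tfrac23\epsilon+C(\epsilon)\big(\mathsf i(\delta r/2)-\mathsf i(2r)+(Mr)^{1/2}\big).$$
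The function $\mathsf i$ is monotone with values in $[0,e_1]$. So the sum of the last term over $r=r_j$ is bounded by a constant depending on $\epsilon$, but not on $z$ or $M$. This proves (H3).

\step{Step 3: H\"older Bounds}
Proposition \ref{morrey} and Campanato's characterization of H\"older spaces give
$$|U(z)-U(z')|\le CM(M|z-z'|)^{1/4}.$$
This holds for points with times in $[t_0-\varrho^2/4,t_0]$ and parabolic distance $|z-z'|\le c\varrho$.

Suppose that $U$ is unbounded on $\Omega\times[0,t^+)$. For large $M$ let $t_0$ be the first time at which $\|U(t_0)\|_\infty=M$. Then \eqref{M} holds, and $|U|\ge M/2$ on a set of measure $cM^{-4}$. The integral of $|U|^4$ over this set is at least $c/16$. As $M\to\infty$, this contradicts $U\in L_4(\Omega\times(0,t^+))$. Hence $U$ is bounded.

Now \eqref{M} holds with one fixed $M$ for all $t_0\in[\varrho^2,t^+)$, and we may assume $2\varrho^2<t^+$. So $U$ is uniformly H\"older continuous for $t\ge\varrho^2$, and $\int_{Q_r(z)}\cD\le Cr^{5/2}$. By Proposition \ref{scalar}\,b) and \eqref{apriori}, $\theta$ is bounded and uniformly H\"older continuous for $t\ge2\varrho^2$.

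The same is true for $\varphi$, by \eqref{oscd}. To see that $\varphi$ is bounded, note that the derivative of its mean is at most $C\|U\|_{H^1}$. By \eqref{apriori}, the integral of this quantity over $(t,t^+)$ is exponentially small in $t$.

\step{Step 4: Global Existence}
Let $\beta>0$ be a common H\"older exponent. Let $\delta$ be small and $J=(t_0-\delta^2,t_0)\subset(2\varrho^2,t^+)$. Let $A_\delta$ be the operator of Lemma \ref{frozen} for $c=(\alpha/\kappa)(\theta(t_0))$ and for a mollification of $\cK(\theta,d)(t_0)$ at scale $\delta$. On $J$ we have
$$\|(A_\delta-A(v))v+F(v)\|_{X_0}\le C\delta^\beta\|v\|_{X_1}+C(\delta)\big(1+\|\nabla(U,\theta)\|_4^2\big).$$

For every $\epsilon>0$ we also have
$$\|\nabla(U,\theta)\|_4^2\le\epsilon\|v\|_{X_1}+C(\epsilon).$$
Indeed, subtract a mollification from $(U,\theta)$. The difference $f$ is uniformly small by H\"older continuity, and $\|\nabla f\|_4^2\le C\|f\|_\infty\|f\|_{H^2}$.

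Let $\zeta(t)\ge0$ vanish at $t_0-\delta^2$ and equal one on the second half of $J$. Apply Lemma \ref{frozen} to $\zeta v$. Since $C_0$ does not depend on $\delta$, we may fix first $\delta$ and then $\epsilon$ so that the terms with $\|\zeta v\|_{X_1}$ are absorbed. We find
$$\|v\|_{\EE_1(t_0-\delta^2/2,\,t_0)}\le C,\qquad\text{uniformly in }t_0<t^+ .$$
If $t^+$ were finite, $v$ would have a limit in $X_\gamma$ as $t\to t^+$, with $\theta\ge\theta_-$. Proposition \ref{QL} excludes this, so $t^+=\infty$.

\step{Step 5: Convergence}
By \eqref{apriori} and Step 3, $\|U(t)\|_2$ decays exponentially and the mean of $\varphi$ converges exponentially. By \eqref{energy}, so does the mean of $e$. Since $e$ is bounded,
$$\frac d{dt}\|e-\langle e\rangle\|_2^2\le-c\|e-\langle e\rangle\|_2^2+C\int_\Omega\cD .$$
Hence $v$ converges exponentially in $X_0$ to a constant $(0,\theta_\infty,\varphi_\infty)$.

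For $t>0$ the solution lies in $C(X_1)\cap C^1(X_0)$. So Step 4 applies with any $p'>p$, and $v(t)$ is bounded for large $t$ in the corresponding trace space. Interpolation gives exponential convergence in $X_\gamma$, with $d_\infty=d_*e^{i\varphi_\infty}$.
\end{proof}

\end{document}
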